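# A short proof of the tail asymptotics for the maximum of critical and subcritical branching stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Jiang, Ren and Song determined the tail of the all-time maximum of a critical or subcritical branching stable process in three theorems. We give short, self-contained proofs of all three, starting from one stopping identity. When the motion has positive jumps, we apply the identity to a small interval and rescale. This gives one formula for every stability index and every critical or subcritical offspring law. When the motion has no positive jumps, we compare the tail with explicit mixtures of exponentials. This also evaluates the constant in the critical case in closed form.

## 1. Introduction

### 1.1 Setting and results

A particle starts at $0$ and moves as a strictly $\alpha$-stable Lévy process $\xi$. After an independent exponential time of rate $1$, it is replaced by $K$ children at its current position. The children evolve independently by the same rules. We assume $m=\mathbb EK\le 1$ and exclude the trivial law $K\equiv1$.

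Only finitely many particles are ever born, so the supremum $M\ge0$ of all visited positions is a.s. finite. Hence
$$u(x)=\mathbb P(M\ge x),\qquad x\in\mathbb R,$$
is nonincreasing, equals $1$ on $(-\infty,0]$, and tends to $0$ at $+\infty$. For $s\in[0,1]$ put
$$g(s)=1-\mathbb E\big[(1-s)^K\big],\qquad F(s)=s-g(s).$$

When $m=1$, we use the hypothesis of [3].

**(H)** Either $\mathbb P(K\ge n)\sim\kappa n^{-\gamma}$ for some $\gamma\in(1,2)$ and $\kappa>0$, or $\sigma^2=\operatorname{Var}K<\infty$. In the first case put $C_2=\kappa\,\Gamma(2-\gamma)/(\gamma-1)$. In the second put $\gamma=2$ and $C_2=\sigma^2/2$.

The Lévy measure $\nu$ of $\xi$ has density $c_+z^{-1-\alpha}$ on $(0,\infty)$, where $c_+\ge0$.

**Theorem 1.** *Let $0<\alpha<2$ and $c_+>0$. Then*
$$\lim_{x\to\infty}x^\alpha F(u(x))=\frac{c_+}{\alpha}.\tag{1}$$
*In particular:*

*(i) if $m<1$, then $x^\alpha u(x)\to \dfrac{c_+}{\alpha(1-m)}$;*

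*(ii) if $m=1$ and (H) holds, then $x^{\alpha/\gamma}u(x)\to\Big(\dfrac{c_+}{\alpha C_2}\Big)^{1/\gamma}$.*

If $c_+=0$, then either $\xi$ is nonincreasing and $M=0$, or
$$\mathbb E e^{\lambda\xi_t}=e^{t\psi(\lambda)}\quad(\lambda\ge0),\qquad \psi(\lambda)=C_1\lambda^\alpha,\qquad C_1>0,\quad 1\le\alpha\le2.\tag{2}$$
Here $\alpha=1$ is a positive drift. We also allow $\alpha=2$, which is Brownian motion.

**Theorem 2.** *Assume $c_+=0$, (2), $m=1$ and (H). Put $\rho=\alpha/(\gamma-1)$. Then*
$$\lim_{x\to\infty}x^{\rho}u(x)=\left(\frac{C_1\,\Gamma(\rho+\alpha)}{C_2\,\Gamma(\rho)}\right)^{1/(\gamma-1)}.\tag{3}$$

**Theorem 3.** *Assume $c_+=0$, (2) and $m<1$. Put $a=((1-m)/C_1)^{1/\alpha}$. Then $e^{ax}u(x)$ converges to a limit $C_4\in[0,1]$ as $x\to\infty$. If $\mathbb E[K\log^+K]<\infty$, then $C_4>0$.*

These statements contain Theorems 1, 2 and 3 of [3] in full.

### 1.2 Previous work

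Sawyer and Fleischman [9] treated Brownian motion. Lalley and Shao [5] treated symmetric stable motion with critical binary branching. Assuming $\mathbb EK^3<\infty$, Profeta proved Theorem 1(i) and (ii) in [6]. Under the same assumption he obtained Theorem 3, and the order of magnitude in Theorem 2, in [7].

The best previous results for stable motion are those of Hou, Jiang, Ren and Song [3]. Their proofs run as follows.

- **Theorem 1(i) and (ii)** are proved by adapting the Laplace transform method of [6]. The proof treats $\alpha<1$, $\alpha=1$ and $\alpha>1$ with different estimates. It uses an a priori bound based on Zolotarev's survival estimate, then Tauberian and monotone density theorems.
- **Theorem 2** is proved through a Feynman–Kac formula, two compactness arguments, an oscillation argument for two-sided bounds, and uniqueness results based on exit measures of superprocesses. The limit is expressed through a superprocess and is not evaluated.
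- **Theorem 3** is proved by iterating a Feynman–Kac formula over unit intervals.

Profeta [8] also proved Theorem 1(ii) for $\gamma<2$. His result covers a wider class of heavy-tailed Lévy motions, which we do not consider.

### 1.3 What is new

The main contribution is the proofs. Formula (1) follows from the exit of $\xi$ from one interval, with no case distinction and no preliminary rate of decay for $u$. Theorem 2 follows from one comparison with a shifted power function. No Tauberian theorem, survival estimate, compactness argument or superprocess is needed.

The proofs also give three statements that are not in [3]:

- formula (1), with no regularity assumption on $K$;
- the explicit constant (3);
- the necessity of the $L\log L$ condition in Theorem 3 (Section 5).

We use only the strong Markov property, scaling, optional stopping, and the compensation formula [1, §O.5]. The last of these says that, for nonnegative predictable $H$ with $H_t(0)=0$,
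$$\mathbb E\sum_{t>0}H_t(\Delta\xi_t)=\mathbb E\int_0^\infty\!\!\int H_t(z)\,\nu(dz)\,dt .$$

Several ideas have precedents. Identity (6) below is a form of Dynkin's formula, and (8) is a case of the Ikeda–Watanabe formula [4]. Lalley and Shao [5] used a comparison principle for a priori bounds, together with an analysis of large jumps. For Theorem 3, whose proof in [3] is already short, we keep the iteration over unit intervals from [3] and derive each step from the lemma that also gives Theorem 2.

## 2. Two preliminary lemmas

The function $g$ is nondecreasing and concave, with $g(0)=0$. Since $1-(1-s)^K=s\sum_{0\le j<K}(1-s)^j$, we have
$$F(s)=s\,\big(1-m+R(s)\big),\qquad R(s)=\sum_{j\ge1}\mathbb P(K>j)\,\big(1-(1-s)^j\big).\tag{4}$$
The function $R$ is continuous, nondecreasing and concave, with $R(0)=0$ and $R\le1$. In particular, $F$ is nondecreasing. Also $F(s)>0$ for $s>0$, because either $m<1$ or $\mathbb P(K>1)>0$.

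The first lemma collects classical facts about generating functions.

**Lemma 4.**

*(a) If $m<1$, then $F(s)\sim(1-m)s$ as $s\downarrow0$. If $m=1$ and (H) holds, then $F(s)\sim C_2s^\gamma$.*

*(b) For any $a>0$, we have $\sum_{n\ge0}R(e^{-an})<\infty$ if and only if $\mathbb E[K\log^+K]<\infty$.*

*Proof.* (a) The case $m<1$ is immediate from (4). If $m=1$ and $\sigma^2<\infty$, dominated convergence gives $R(s)/s\to\sum_j j\,\mathbb P(K>j)=\sigma^2/2$.

If $\gamma<2$, write $1-s=e^{-t}$, so that $t\sim s$. The function $\phi(y)=y^{-\gamma}(1-e^{-y})$ is decreasing and integrable on $(0,\infty)$, and $j^\gamma\mathbb P(K>j)\to\kappa$. Convergence of Riemann sums gives
$$t^{1-\gamma}R(s)=\sum_{j\ge1}j^\gamma\,\mathbb P(K>j)\;t\,\phi(tj)\longrightarrow\kappa\int_0^\infty\phi(y)\,dy=C_2.$$

(b) The quantity $1-(1-s)^j$ lies between $\frac12\min(1,js)$ and $\min(1,js)$. Moreover, $\sum_{n\ge0}\min(1,je^{-an})$ is comparable to $1+\log j$. So the series converges exactly when $\sum_{j\ge1}\mathbb P(K>j)(1+\log j)<\infty$, which is the stated condition. ∎

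Under $\mathbf P_x$, let $X_t=x-\xi_t$. This is the signed distance from the initial particle to the level $x$. Let $\mathbf e$ be an independent exponential time of rate $1$.

**Lemma 5 (stopping identity).** *Let $I$ be an open interval with $\inf I>0$, and let $T=\inf\{t\ge0:X_t\notin I\}$. For $x\in I$,*
$$u(x)=\mathbf E_x\big[u(X_T);\,T<\mathbf e\big]+\mathbf E_x\big[g(u(X_{\mathbf e}));\,\mathbf e<T\big].\tag{5}$$
*If $T<\infty$ a.s., then*
$$\mathbf E_x\,u(X_T)-u(x)=\mathbf E_x\int_0^TF(u(X_t))\,dt.\tag{6}$$

*Proof.* Take $\mathbf e$ to be the lifetime of the initial particle. Before time $T\wedge\mathbf e$ this particle stays below $x-\inf I$, so that part of its path cannot contribute to $\{M\ge x\}$. If $T<\mathbf e$, the system restarts at time $T$ from one particle at $\xi_T$. If $\mathbf e<T$, it restarts at time $\mathbf e$ from $K$ independent particles at $\xi_{\mathbf e}$. The conditional probabilities of $\{M\ge x\}$ are then $u(X_T)$ and $g(u(X_{\mathbf e}))$, respectively. This proves (5).

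Since $g(s)=s-F(s)$, we can rewrite (5) as
$$\mathbf E_x\,u(X_{T\wedge\mathbf e})-u(x)=\mathbf E_x\big[F(u(X_{\mathbf e}));\,\mathbf e<T\big].$$
Let $t_1<t_2<\cdots$ be the points of an independent Poisson process of rate $1$, and let $t_0=0$. The Markov property at $t_{n-1}$, on the event $\{t_{n-1}<T\}$, gives
$$\mathbf E_x\,u(X_{T\wedge t_n})-\mathbf E_x\,u(X_{T\wedge t_{n-1}})=\mathbf E_x\big[F(u(X_{t_n}));\,t_n<T\big].$$
Sum over $n\ge1$. The left sides telescope to the left side of (6), by bounded convergence. The right sides sum to the right side of (6), since the points $t_n$ have intensity $dt$. ∎

## 3. Positive jumps: proof of Theorem 1

Fix $\varepsilon\in(0,1)$, and let $T$ be the exit time of $X$ from $(1-\varepsilon,1+\varepsilon)$. Under $\mathbf P_1$, the time $T$ is positive by right-continuity. It is at most the exponentially distributed time of the first jump of $\xi$ larger than $2\varepsilon$. Hence $0<\mathbf E_1T<\infty$.

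For $r>0$, the process $(X_t)$ under $\mathbf P_r$ has the law of $(rX_{t/r^\alpha})$ under $\mathbf P_1$. So (6), applied at $x=r$ to the interval $((1-\varepsilon)r,(1+\varepsilon)r)$, becomes
$$\mathbf E_1\,u(rX_T)-u(r)=r^\alpha\,\mathbf E_1\int_0^TF(u(rX_t))\,dt.\tag{7}$$
As $r\to\infty$, we have $u(ry)\to\mathbf 1_{\{y\le0\}}$ for every real $y$. By bounded convergence, the left side of (7) tends to $\mathbf P_1(X_T\le0)$.

The event $\{X_T\le0\}$ occurs exactly when $\Delta\xi_t\ge X_{t-}$ for some $t\le T$, and such a $t$ must equal $T$. The compensation formula therefore gives
$$\mathbf P_1(X_T\le0)=\mathbf E_1\int_0^T\nu\big([X_t,\infty)\big)\,dt=\frac{c_+}{\alpha}\,\mathbf E_1\int_0^TX_t^{-\alpha}\,dt.\tag{8}$$

In the integrals in (7) and (8), we have $1-\varepsilon<X_t<1+\varepsilon$. Since $F\circ u$ is nonincreasing, we can bound the integrands by their endpoint values and cancel $\mathbf E_1T$. This yields
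$$\limsup_{r\to\infty}\,r^\alpha F\big(u((1+\varepsilon)r)\big)\le\frac{c_+}{\alpha}(1-\varepsilon)^{-\alpha},$$
$$\liminf_{r\to\infty}\,r^\alpha F\big(u((1-\varepsilon)r)\big)\ge\frac{c_+}{\alpha}(1+\varepsilon)^{-\alpha}.$$
Substitute $x=(1\pm\varepsilon)r$ and let $\varepsilon\downarrow0$ to obtain (1). Since $u(x)\to0$, statements (i) and (ii) follow from Lemma 4(a). ∎

## 4. No positive jumps

From now on, assume $c_+=0$ and (2). Then $u(b)>0$ for every $b$. Indeed, $\mathbb Ee^{\xi_1}>1$ implies $\mathbb P(\xi_1>0)>0$, so by scaling $u(b)\ge e^{-t}\,\mathbb P(\xi_t\ge b)>0$ for large $t$.

### 4.1 A comparison lemma

Let $\mu$ be a positive measure on $(0,\infty)$ with $\int(1+\psi)\,d\mu<\infty$. For $y\ge0$ put
$$w(y)=\int e^{-\lambda y}\,\mu(d\lambda),\qquad Lw(y)=\int\psi(\lambda)\,e^{-\lambda y}\,\mu(d\lambda).$$
The operator $L$ is the generator of $X$, but we need only this explicit formula.

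**Lemma 6.** *Let $b>0$, and suppose that $w(0)=u(b)$.*

*(a) If $Lw\le F(w)$ on $[0,\infty)$, then $u(b+y)\le w(y)$ for all $y\ge0$.*

*(b) If $Lw\ge F(w)$ on $[0,\infty)$, then $u(b+y)\ge w(y)$ for all $y\ge0$.*

*Proof.* Put $v(y)=u(b+y)$ and $\tau=\inf\{t\ge0:X_t\le0\}$. Let $y>0$. Since $X$ has no negative jumps, $X_\tau=0$ on $\{\tau<\infty\}$ under $\mathbf P_y$. Identity (5) for $I=(b,\infty)$, translated by $b$, reads
$$v(y)=v(0)\,\mathbf P_y(\tau<\mathbf e)+\mathbf E_y\big[g(v(X_{\mathbf e}));\,\mathbf e<\tau\big].\tag{9}$$

Let $Y_t=e^{-t-\lambda X_t}$. By (2), the process $Y_t+(1-\psi(\lambda))\int_0^tY_s\,ds$ is a martingale. It is bounded up to time $\tau$, because $Y_t\le e^{-t}$ there. Optional stopping gives
$$e^{-\lambda y}=\mathbf P_y(\tau<\mathbf e)+\mathbf E_y\big[(1-\psi(\lambda))\,e^{-\lambda X_{\mathbf e}};\,\mathbf e<\tau\big].$$
Integrate this against $\mu$ and subtract the result from (9). Using $w(0)=v(0)$ and $w=g(w)+F(w)$, we obtain
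$$v(y)-w(y)=\mathbf E_y\Big[\big(g(v)-g(w)+Lw-F(w)\big)(X_{\mathbf e});\,\mathbf e<\tau\Big].\tag{10}$$

In case (a), let $\delta=\sup_{y\ge0}(v(y)-w(y))\in[0,1]$. Since $g$ is nondecreasing and concave with $g(0)=0$,
$$g(v)-g(w)\le g\big((v-w)^+\big)\le g(\delta).$$
So (10) gives $\delta\le g(\delta)$, that is, $F(\delta)\le0$. Hence $\delta=0$.

In case (b), change the signs in (10) and apply the same argument to $\delta=\sup_{y\ge0}(w(y)-v(y))$. ∎

### 4.2 Proof of Theorem 2

For $c,d>0$, put
$$A_c=\left(\frac{C_1\,\Gamma(\rho+\alpha)}{c\,\Gamma(\rho)}\right)^{1/(\gamma-1)},\qquad \mu(d\lambda)=\frac{A_c}{\Gamma(\rho)}\,\lambda^{\rho-1}e^{-\lambda d}\,d\lambda.$$
The Gamma integral and the identity $\rho+\alpha=\rho\gamma$ give
$$w(y)=A_c\,(y+d)^{-\rho},\qquad Lw(y)=A_c\,C_1\frac{\Gamma(\rho+\alpha)}{\Gamma(\rho)}\,(y+d)^{-\rho-\alpha}=c\,w(y)^\gamma.$$

Let $c<C_2$. By Lemma 4(a), we can choose $b$ so large that $cs^\gamma\le F(s)$ for $0\le s\le u(b)$. Choose $d$ so that $w(0)=u(b)$. Then $w\le u(b)$, so $Lw\le F(w)$. Lemma 6(a) gives $u(x)\le A_c(x-b+d)^{-\rho}$ for $x\ge b$, and hence
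$$\limsup_{x\to\infty}x^\rho u(x)\le A_c.$$

If $c>C_2$, choose $b$ so that $cs^\gamma\ge F(s)$ for $0\le s\le u(b)$, and choose $d$ as before. Lemma 6(b) gives
$$\liminf_{x\to\infty}x^\rho u(x)\ge A_c.$$
Letting $c\to C_2$ from each side proves (3). ∎

**Remark.** For finite offspring variance, the constant (3) is $2C_1\Gamma(2\alpha)/(\sigma^2\Gamma(\alpha))$. For standard Brownian motion, where $\alpha=2$ and $C_1=\frac12$, this is the constant $6/\sigma^2$ of [9]. For standard Brownian motion and $\gamma<2$, formula (3) gives $\big(\frac{\gamma+1}{\kappa(\gamma-1)\Gamma(2-\gamma)}\big)^{1/(\gamma-1)}$, in agreement with [2].

### 4.3 Proof of Theorem 3

Put $q=1-m=\psi(a)$ and $h(x)=e^{ax}u(x)$.

For $b>0$, the function $w(y)=u(b)e^{-ay}$ satisfies $Lw=qw\le F(w)$. By Lemma 6(a), $h$ is nonincreasing on $(0,\infty)$. Thus $h\le h(0+)\le1$ there, and $h$ has a limit $C_4\in[0,1]$.

For $n\ge1$, define $\lambda_n>0$ by $\psi(\lambda_n)=q+R(e^{-an})$. Since $\alpha\ge1$,
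$$\lambda_n=a\big(1+R(e^{-an})/q\big)^{1/\alpha}\le a+\frac aq\,R(e^{-an}).$$
The function $w(y)=u(n)e^{-\lambda_ny}$ is at most $e^{-an}$, so (4) gives $Lw\ge F(w)$. Lemma 6(b), with $b=n$ and $y=1$, yields $h(n+1)\ge h(n)e^{a-\lambda_n}$. Therefore
$$C_4\ge h(1)\exp\Big(-\frac aq\sum_{n\ge1}R(e^{-an})\Big).$$
By Lemma 4(b), this is positive when $\mathbb E[K\log^+K]<\infty$. ∎

## 5. Complement: the $L\log L$ condition is necessary

The proofs of Theorems 1–3 are complete. One more use of Lemma 6 shows that the hypothesis of Theorem 3 is sharp.

**Proposition 7.** *In the setting of Theorem 3, if $C_4>0$, then $\mathbb E[K\log^+K]<\infty$.*

*Proof.* For $n\ge1$, put $\theta_n=R(u(n))/12\le1/12$ and
$$w(y)=u(n)\big((1-\theta_n)e^{-ay}+\theta_ne^{-2ay}\big).$$
Then $w(y)\ge\frac12e^{-ay}u(n)$. By monotonicity and concavity of $R$, it follows that $R(w(y))\ge\frac12e^{-ay}R(u(n))$. Since $\psi(2a)-q=(2^\alpha-1)q\le3$,
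$$Lw(y)-q\,w(y)\le3\theta_n\,u(n)e^{-2ay}=\tfrac14\,u(n)R(u(n))\,e^{-2ay}\le w(y)R(w(y)).$$
Thus $Lw\le F(w)$, and Lemma 6(a) gives
$$h(n+1)\le h(n)\big(1-(1-e^{-a})\theta_n\big).$$
If $C_4>0$, this forces $\sum_n\theta_n<\infty$. By concavity again,
$$12\,\theta_n\ge R(C_4e^{-an})\ge C_4\,R(e^{-an}).$$
Lemma 4(b) now gives $\mathbb E[K\log^+K]<\infty$. ∎
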